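\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\HV}{\mathrm{HV}}

\title{Perfect sampling of Schur processes from a single bijection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the algorithm {\tt SchurSample} of Betea, Boutillier, Bouttier, Chapuy, Corteel and Vuleti\'c samples Schur processes exactly, for every interlacing word, all admissible parameters and every order of growth. The original proof rests on two separately justified bijections, for the Cauchy and the dual Cauchy identities. We show that one is enough: after some forced rows are erased, the dual Cauchy bijection is a restriction of the Cauchy bijection, which is itself a reflection of intervals.
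\end{abstract}

\section{Introduction}

Plane partitions, domino tilings of the Aztec diamond and pyramid partitions can all be cut into sequences of interlacing integer partitions. Their natural probability laws then become \emph{Schur processes} \cite{or,bcc}. Betea, Boutillier, Bouttier, Chapuy, Corteel and Vuleti\'c \cite{bbbccv} introduced a sampler for these processes, called {\tt SchurSample}, which contains both the Robinson--Schensted--Knuth (RSK) correspondence and domino shuffling \cite{eklp}. Their main theorem states that its output has exactly the required law. This note gives a simpler proof of that theorem, restated below as Theorem~\ref{thm:main}. The algorithm is left unchanged.

The algorithm fills a Young diagram box by box, and the substance of the proof is that each step is a bijection. Up to symmetry there are two kinds of steps. In the \emph{Cauchy case} the parts of a partition are reflected in intervals, so bijectivity is immediate. In the \emph{dual Cauchy case} a bit travels through the rows and is exchanged in some of them. To justify this step, \cite{bbbccv} determines the rows in which a cell is optional before the step and those in which a cell is optional after it. The two lists must then be shown to alternate, with one more row in the second.

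Our proof has no such lists, and no alternation or counting argument. Let $\lambda$ and $\mu$ be the two partitions that the step leaves fixed. If $\lambda\subseteq\mu$, the dual step is just the Cauchy step applied to zeros and ones. A row that violates $\lambda\subseteq\mu$ can be erased, by a single chain of inequalities. The inverse map and the conservation of weight are therefore inherited from the Cauchy case.

\smallskip
Let us relate this to earlier work. The passage from local to global bijections is Fomin's method of growth diagrams \cite{fom}, and our final induction is that of \cite{bbbccv} with the weights written out. The Cauchy bijection appears in Gessel's paper \cite{ges}; see also Hopkins \cite{hop} for its description by toggles and Petrov \cite{pet} for a derivation from the Yang--Baxter equation. Dual local rules are given by Pak--Postnikov \cite{pp}, van Leeuwen \cite{vl} and Krattenthaler \cite{kra}. The recent accounts \cite{fsa,sa} treat the dual case through addable and removable corners.

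Two sources come closest to our argument. Krattenthaler \cite[Section~4]{kra} writes both rules as row-by-row algorithms with a carry, in which their kinship is visible. In \cite{bbbccv} the two lists are matched by the map $i\mapsto\min\{j>i:\lambda_j\le\mu_j\}$, which jumps over the rows that we erase. None of the bijections below is new. Our contribution is the deduction of the dual case from the Cauchy case, which to our knowledge has not been used before. No outside result is needed.

\smallskip
Section~\ref{sec:rem} fixes the notation. Section~\ref{sec:algo} treats the two cases, then recalls the algorithm and proves the theorem. Section~\ref{sec:concl} concludes.

\section{Reminders on Schur processes}\label{sec:rem}

\subsection{Basic definitions}

Partitions $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ are padded with zeros, and $\lambda_i$ is the length of \emph{row} $i$. We write $|\lambda|=\sum_{i\ge1}\lambda_i$, and $\lambda\subseteq\mu$ if $\lambda_i\le\mu_i$ for all $i$. The two interlacing relations are
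\[
\kappa\prec\lambda\iff \lambda_{i+1}\le\kappa_i\le\lambda_i\ \ (i\ge1),
\qquad
\kappa\prec'\lambda\iff \lambda_i-\kappa_i\in\{0,1\}\ \ (i\ge1).
\]
They say that $\lambda/\kappa$ has at most one cell in each column, respectively in each row, so conjugation of partitions exchanges them. Their converses are $\succ$ and $\succ'$.

\begin{definition}
Let $w\in\{\prec,\prec',\succ,\succ'\}^r$ and let $Z=(z_1,\dots,z_r)$ be nonnegative reals. A sequence of partitions $\Lambda=(\lambda(0),\dots,\lambda(r))$ is \emph{$w$-interlaced} if $\lambda(0)=\lambda(r)=\emptyset$ and $\lambda(k-1)\,w_k\,\lambda(k)$ for $1\le k\le r$. Its \emph{weight} is
\[
W(\Lambda)=\prod_{k=1}^r z_k^{\,\left||\lambda(k)|-|\lambda(k-1)|\right|},
\]
with $0^0=1$. When the total weight is finite, the \emph{Schur process} of word $w$ and parameters $Z$ is the probability law proportional to $W$.
\end{definition}

\subsection{The encoded shape}

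Suppose that $w$ has $m$ letters in $\{\prec,\prec'\}$ and $n$ letters in $\{\succ,\succ'\}$. Reading the former as unit steps to the right and the latter as unit steps down gives a path from $(0,n)$ to $(m,0)$. The \emph{encoded shape} $\pi$ is the Young diagram between this path and the axes. A box is named after its upper right corner.

Let $u_i$ and $x_i$ be the letter and the parameter of the step from abscissa $i-1$ to $i$. Let $v_j$ and $y_j$ be those of the step from height $j$ to $j-1$. The \emph{type} of the box $(i,j)$ is the pair $(u_i,v_j)$, abbreviated as
\[
\HH=(\prec,\succ),\qquad \HV=(\prec,\succ'),\qquad
\mathrm{VH}=(\prec',\succ),\qquad \mathrm{VV}=(\prec',\succ').
\]

\section{Bijective sampling with one bijection}\label{sec:algo}

Fix a type $(u,v)$ and two partitions $\lambda,\mu$, and define sets of partitions
\[
K=\{\kappa:\ \lambda\ v\ \kappa\ u\ \mu\},\qquad
N=\{\nu:\ \lambda\ u\ \nu\ v\ \mu\}.
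\]
Put $E=\{0,1,2,\dots\}$ for the types HH and VV, and $E=\{0,1\}$ for HV and VH. A subscript will indicate the type when necessary. The \emph{local rules} of \cite{bbbccv} compute $\nu$ from $\kappa\in K$ and $G\in E$. The rule HH is
\begin{equation}\label{eq:HH}
\nu_1=\max(\lambda_1,\mu_1)+G,\qquad
\nu_{i+1}=\max(\lambda_{i+1},\mu_{i+1})+\min(\lambda_i,\mu_i)-\kappa_i\quad(i\ge1).
\end{equation}
The rule HV is the following loop, in which $\lambda_0=\infty$:
\begin{tabbing}
\qquad\=\qquad\=\kill
\>$B\leftarrow G$\\
\>\textbf{for} $i=1,2,\dots$\\
\>\>\textbf{if} $\lambda_i\le\mu_i<\lambda_{i-1}$ \textbf{then} $\nu_i\leftarrow\max(\lambda_i,\mu_i)+B$ \textbf{else} $\nu_i\leftarrow\max(\lambda_i,\mu_i)$\\
\>\>\textbf{if} $\mu_{i+1}<\lambda_i\le\mu_i$ \textbf{then} $B\leftarrow\min(\lambda_i,\mu_i)-\kappa_i$
\end{tabbing}
(In practice the loop stops after the first $i$ with $\lambda_i=\mu_i=0$, since it writes only zeros afterwards.) The rule VV is HH with all four partitions conjugated. The rule VH is HV with $\lambda$ and $\mu$ exchanged.

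\begin{prop}\label{prop:local}
For every type and all $\lambda,\mu$, the local rule is a bijection $K\times E\to N$, and
\begin{equation}\label{eq:size}
|\kappa|+|\nu|=|\lambda|+|\mu|+G.
\end{equation}
\end{prop}

By the two symmetries just mentioned, it suffices to prove this for HH and HV. We may treat $\kappa$ and $\nu$ as arbitrary integer sequences, because the inequalities expressing $\kappa\prec\mu$ and $\lambda\prec\nu$ force them to be partitions.

\paragraph{Cauchy case.}
Let $I_i=[\max(\lambda_{i+1},\mu_{i+1}),\min(\lambda_i,\mu_i)]$, a possibly empty interval. Then $\kappa\in K$ means that $\kappa_i\in I_i$ for all $i\ge1$. Likewise $\nu\in N$ means that $\nu_1\ge\max(\lambda_1,\mu_1)$ and $\nu_{i+1}\in I_i$ for all $i\ge1$. Rule \eqref{eq:HH} records $G$ in $\nu_1$ and obtains $\nu_{i+1}$ by reflecting $\kappa_i$ about the midpoint of $I_i$, so it is a bijection. Summing the equations \eqref{eq:HH} gives \eqref{eq:size}.

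\paragraph{Dual Cauchy case.}
We use induction on the number of rows $k$ with $\lambda_k>\mu_k$.

\emph{If there is no such row, HV is a restriction of HH.} Since $\lambda\subseteq\mu$, every $\kappa\in K_\HV$ has $\lambda_{i+1}\le\mu_{i+1}\le\kappa_i$, and every $\nu\in N_\HV$ has $\nu_{i+1}\le\lambda_i\le\mu_i$. Hence $\kappa\prec\lambda$ and $\mu\prec\nu$, so that
\[
K_\HV=\{\kappa\in K_\HH:\ \text{all }\lambda_i-\kappa_i\le1\},\qquad
N_\HV=\{\nu\in N_\HH:\ \text{all }\nu_i-\mu_i\le1\}.
\]
Moreover \eqref{eq:HH} now reads
\begin{equation}\label{eq:shift}
(\nu_1-\mu_1,\ \nu_2-\mu_2,\ \nu_3-\mu_3,\ \dots)=(G,\ \lambda_1-\kappa_1,\ \lambda_2-\kappa_2,\ \dots).
\end{equation}
One side consists of zeros and ones exactly when the other does. The Cauchy bijection therefore restricts to a bijection $K_\HV\times\{0,1\}\to N_\HV$, which satisfies \eqref{eq:size}.

This restriction is what the loop computes. Indeed, the loop sets $\nu_1=\mu_1+G$. Its second test in row $i$ and its first test in row $i+1$ both reduce to $\mu_{i+1}<\lambda_i$. If they succeed, then $\nu_{i+1}-\mu_{i+1}=\lambda_i-\kappa_i$. If they fail, then $\nu_{i+1}=\mu_{i+1}$, and $\lambda_i\le\mu_{i+1}\le\kappa_i\le\lambda_i$ shows that this equation holds as $0=0$.

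\emph{A row $k$ with $\lambda_k>\mu_k$ can be erased.} The sets $K$ and $N$ are defined by the left and right columns, respectively, of
\begin{align}
&\lambda_i-1\le\kappa_i\le\min(\lambda_i,\mu_i),
&&\max(\lambda_i,\mu_i)\le\nu_i\le\mu_i+1
&&\text{for each row }i\ge1,\label{eq:row}\\
&\mu_j\le\kappa_i,
&&\nu_j\le\lambda_i
&&\text{for consecutive rows }1\le i<j.\label{eq:link}
\end{align}
If $\lambda_k>\mu_k+1$, both sets are empty by \eqref{eq:row} and there is nothing to prove. Otherwise \eqref{eq:row} says in row $k$ precisely that $\kappa_k=\mu_k$ and $\nu_k=\lambda_k$.

Erase row $k$ from $\lambda,\mu,\kappa,\nu$. The consecutive pairs $(k-1,k)$ and $(k,k+1)$ are replaced by $(k-1,k+1)$, and each of these three pairs $(i,j)$ satisfies
\begin{equation}\label{eq:key}
\mu_j\le\mu_k<\lambda_k\le\lambda_i .
\end{equation}
(When $k=1$, the pairs with $i=0$ occur only in the loop, where $\lambda_0=\infty$.) This has two consequences.
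\begin{itemize}
\item For these pairs \eqref{eq:link} follows from \eqref{eq:row}, as $\mu_j\le\lambda_i-1\le\kappa_i$ and $\nu_j\le\mu_j+1\le\lambda_i$. So erasing maps $K$ and $N$ bijectively onto the corresponding sets for the shortened $\lambda$ and $\mu$.
\item In row $k$ both tests of the loop fail, so it writes $\nu_k=\lambda_k$ and keeps $B$. Its only comparisons between different rows are $\mu_j<\lambda_i$ for consecutive rows $i<j$, and these hold for all three pairs. So erasing does not change what the loop does in the other rows.
\end{itemize}
The induction hypothesis now gives bijectivity. It also gives \eqref{eq:size}, because $\kappa_k+\nu_k=\lambda_k+\mu_k$. Proposition~\ref{prop:local} is proved.\qed

\begin{rem}
In short, HV erases the rows with $\lambda_k>\mu_k$, applies HH, and puts these rows of $\lambda$ back. For example, take $\lambda=(4,4,2,1)$, $\mu=(5,3,2)$, $\kappa=(3,3,1)$ and $G=0$. Erasing rows $2$ and $4$ leaves $(4,2)$, $(5,2)$ and $(3,1)$, for which \eqref{eq:shift} returns $(5,3,1)$. Thus $\nu=(5,\mathbf4,3,\mathbf1,1)$, with the restored rows in bold.
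\end{rem}

We can now state the algorithm. For a box $(i,j)\in\pi$, let $E_{ij}$ be the set $E$ of its type and put
\[
\zeta_{ij}=\sum_{g\in E_{ij}}(x_iy_j)^g.
\]
This equals $1+x_iy_j$ for the types HV and VH. For HH and VV it is finite if and only if $x_iy_j<1$.

\medskip
\noindent\textbf{Algorithm} {\tt SchurSample} \cite{bbbccv}. Set $\tau=\emptyset$ at all lattice points of the two axes. Visit the boxes of $\pi$ row by row. At the box $(i,j)$, draw independently $G_{ij}\in E_{ij}$ with
\[
\mathbb P(G_{ij}=g)=(x_iy_j)^g/\zeta_{ij},
\]
a geometric or Bernoulli variable. Let $\tau(i,j)$ be the result $\nu$ of the local rule of this box, applied to
\[
\lambda=\tau(i-1,j),\qquad\mu=\tau(i,j-1),\qquad\kappa=\tau(i-1,j-1),\qquad G=G_{ij}.
\]
Output the values of $\tau$ along the path of $w$, from $(0,n)$ to $(m,0)$.

\begin{thm}[\cite{bbbccv}]\label{thm:main}
Whenever the Schur process of word $w$ and parameters $Z$ is defined, all $\zeta_{ij}$ are finite and the output of {\tt SchurSample} has exactly the law of this process. The same holds if the boxes of $\pi$ are visited in any order compatible with their coordinatewise partial order.
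\end{thm}

\begin{proof}
Fix such an order. At each stage the visited boxes form a Young diagram $\sigma\subseteq\pi$, bounded by a right-down path from $(0,n)$ to $(m,0)$. Give the steps of this path the letters and parameters $(u_i,x_i)$ and $(v_j,y_j)$ according to their abscissa or height. Let $\Omega_\sigma$ be the set of interlaced sequences for the resulting word, and $W_\sigma$ their weight. Treating the $G_{ij}$ as deterministic inputs for the moment, we claim that reading $\tau$ along the path gives a bijection
\begin{equation}\label{eq:global}
\prod_{(i,j)\in\sigma}E_{ij}\longrightarrow\Omega_\sigma,\quad (G_{ij})\longmapsto\Lambda,
\qquad\text{with}\qquad
W_\sigma(\Lambda)=\prod_{(i,j)\in\sigma}(x_iy_j)^{G_{ij}}.
\end{equation}

If $\sigma$ is empty, an interlaced sequence decreases from $\emptyset$ and then increases to $\emptyset$. It is therefore constant, and the claim holds.

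Adding the box $(i,j)$ replaces three consecutive terms $\lambda,\kappa,\mu$ by $\lambda,\nu,\mu$. Once all the other terms are fixed, the constraints on $\kappa$ and $\nu$ are $\kappa\in K$ and $\nu\in N$. By Proposition~\ref{prop:local}, this step is a bijection $\Omega_\sigma\times E_{ij}\to\Omega_{\sigma\cup\{(i,j)\}}$. It multiplies the weight by $(x_iy_j)^{G_{ij}}$, since \eqref{eq:size} gives
\[
x_i^{|\nu|-|\lambda|}\,y_j^{|\nu|-|\mu|}
=(x_iy_j)^{G_{ij}}\;y_j^{|\lambda|-|\kappa|}\,x_i^{|\mu|-|\kappa|}.
\]
The claim follows by induction.

Now take $\sigma=\pi$. By \eqref{eq:global} the total weight is $\prod_{(i,j)\in\pi}\zeta_{ij}$, so the process is defined exactly when all $\zeta_{ij}$ are finite. In that case each $w$-interlaced sequence $\Lambda$ comes from exactly one array of inputs, and this array is drawn with probability $W(\Lambda)/\prod\zeta_{ij}$.
\end{proof}

\begin{rem}
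The recursion defining $\tau$ has a unique solution for given $(G_{ij})$, so the output itself, and not only its law, is independent of the order. The bijection \eqref{eq:global} also shows that the output determines all the inputs. This is the property behind the entropy optimality statement of \cite{bbbccv}.
\end{rem}

\section{Conclusion}\label{sec:concl}

The exactness of {\tt SchurSample} comes down to the reflection \eqref{eq:HH}. The other three local rules are obtained from it by conjugating, exchanging $\lambda$ and $\mu$, restricting to zeros and ones, and inserting forced rows, and each of these operations preserves bijectivity. In particular the dual rule, which drives domino shuffling, needs no bijection of its own.

\end{document}
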